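\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem*{hypV}{Hypothesis V}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\SS}{\mathfrak{S}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}

\title{Lower bounds for signed harmonic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\m(A;\tau)$ be the distance from a real number $\tau$ to the nearest sum $\sum_{n\in A}\pm1/n$.
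We prove that for every $\tau$ and almost every set $A\subseteq\N$ one has
$\m(A\cap[1,N];\tau)=\exp\big(-N/(\log N)^{1+o(1)}\big)$, and that this remains true for suitable random sets
of density one. Bettin, Molteni and Sanna predicted that the complete sum obeys the lower bound
$\exp(-N/2+o(N))$ infinitely often. We prove this bound for all $N$ after omitting at most one term. With no
term omitted, we prove the lower bound $2^{-N}$ for almost all $N$, and we confirm their expectation that the
minimum is constant on arbitrarily long runs of consecutive $N$.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{signed harmonic sum} is obtained from the harmonic number
\[
H_N:=1+\frac12+\cdots+\frac1N
\]
by changing the signs of some of its terms. Up to an affine map, these sums are the Egyptian fractions with
denominators at most $N$, whose number and spacing are the subject of several problems of Erd\H{o}s and
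Graham~\cite{EG}. For a finite set $A\subseteq\N$ and $\tau\in\R$, put
\[
\SS(A):=\Big\{\sum_{n\in A}\frac{s_n}{n}: s_n\in\{-1,+1\}\Big\},
\qquad
\m(A;\tau):=\min_{r\in\SS(A)}|r-\tau|.
\]
When $A=[N]:=\{1,\dots,N\}$ we write $\SS_N$ and $\m_N(\tau)$, and we set $\m_N:=\m_N(0)$.

Upper bounds for these quantities have been studied by several authors. A bound of the shape
$\m_N(\tau)<\exp(-c(\log N)^2)$ was obtained by Worley~\cite{Wor} and, through a local limit theorem, by Bettin,
Molteni and Sanna~\cite{BMS}. Benatar and Nishry (see~\cite{GTZ}) improved it to $\exp(-N^{1/3-\eps})$.
Klurman, Munsch and Sun~\cite{KMS} proved that $\m(A\cap[N];0)\le\exp(-N^{\theta})$, for some $\theta>0$,
whenever $A$ has positive lower density.

Much less is known about lower bounds. Since $0\notin\SS_N$, clearing denominators gives
\begin{equation}\label{equ:trivial}
\m_N\ge 1/\lcm\{1,\dots,N\}=\exp(-N+o(N)),
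\end{equation}
and, as far as we know, this has never been improved. Bleicher and Erd\H{o}s~\cite{BE} showed that
$\log\#\SS_N\le N/(\log N)^{1+o(1)}$. The Borel--Cantelli argument of~\cite{BMS} therefore gives a far better
bound for almost every $\tau$, but it says nothing about any prescribed $\tau$. In~\cite{BMS} it is predicted,
on heuristic grounds, that
\begin{equation}\label{equ:half}
\m_N>\exp\big(-\tfrac12N+o(N)\big)
\end{equation}
for infinitely many $N$. The data computed there even leave room for equality in~\eqref{equ:half}.

In this paper we prove lower bounds at an arbitrary prescribed target. Our main result determines the size of
the minimum for almost every set of denominators.

\begin{thm}\label{thm:random}
Let $\tau\in\R$ and $\alpha>0$. Let $A$ be obtained from $\N$ by omitting each $n$ independently with
probability $\eps_n\le1/2$, where $\eps_n\ge(\log n)^{-\alpha}$ for all large $n$. Then, almost surely,
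\[
\exp\Big(-C\,\frac{N\log\log N}{\log N}\Big)<\m(A\cap[N];\tau)\le\exp\Big(-\frac{N}{5\log N(\log\log N)^5}\Big)
\]
for all sufficiently large $N$, where $C$ depends only on $\alpha$.
\end{thm}

The choice $\eps_n=1/2$ gives the uniform measure on the subsets of $\N$, while $\eps_n\to0$ gives sets of
density one. The method still works when far fewer terms are omitted.

\begin{thm}\label{thm:omit}
There is an absolute constant $C$ with the following property. For all sufficiently large $N$, all $\tau\in\R$
and all integers $1\le d\le N$, there is a set $B$ of at most $d$ integers in $(N/2,N]$ such that
\[
\m([N]\setminus B;\tau)>\exp\Big(-\frac N2\cdot\frac{\log(N/d)}{\log N}-C\,\frac{N\log\log N}{\log N}\Big).
\]
\end{thm}

Thus~\eqref{equ:half} holds for every $N$ and every target after the omission of at most one term. Omitting
$N^{\eps}$ terms already lowers the constant $\frac12$. For the complete sum we have not been able to
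reach~\eqref{equ:half} unconditionally, but we do obtain an exponential improvement of~\eqref{equ:trivial}. Let
\[
\kappa:=1-\sum_{t=1}^{\infty}\frac{1}{t(t+1)\,\#\SS_t}\approx0.6930 .
\]
We check in the appendix that $\kappa<\log2$.

\begin{thm}\label{thm:full}
Let $c>\kappa$ and $\tau\in\R$. Then $\m_N(\tau)>e^{-cN}$ for all but $O_c(X^{0.525})$ integers $N\le X$, and
for all but $O_c(\log X)$ primes $N\le X$. In particular, $\m_N(\tau)>2^{-N}$ for almost all $N$.
\end{thm}

Some exceptions must be allowed, because for suitable $\tau$ the number $\m_N(\tau)$ is infinitely often smaller
than any given positive function (see~\cite{BMS}). A standard conjecture in Diophantine geometry, recalled in
Section~\ref{sec:vojta}, implies~\eqref{equ:half} and shows that it is not an equality.

\begin{thm}\label{thm:vojta}
Assume Vojta's conjecture for the blow-ups of projective spaces at finitely many rational points. Then
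Theorem~\ref{thm:full} holds for every $c>0$. Moreover, the least nonzero value of $|1-\sum_{n\in A}1/n|$ with
$A\subseteq[N]$ is not of the form $e^{-(c+o(1))N}$ for any $c>0$.
\end{thm}

The second assertion is a conditional negative answer to a question of Erd\H{o}s and Graham
(see~\cite[Problem~311]{Bloom}).

The table in~\cite{BMS} contains many repeated values, and its authors suggest that
$\m_N=\cdots=\m_{N+k}$ may hold infinitely often for each $k$. We prove that this is in fact the typical
behaviour.

\begin{thm}\label{thm:runs}
Let $I$ be a bounded interval of positive length. As $X\to\infty$,
\[
\#\{N\le X:\SS_N\cap I\neq\SS_{N-1}\cap I\}\sim\frac{X\log\log X}{\log X}.
\]
In particular, for every $\tau$ and $k$ one has $\m_N(\tau)=\cdots=\m_{N+k}(\tau)$ for almost all $N$.
\end{thm}

We cannot exclude a single exceptionally good approximation. Instead, we show that there cannot be many of
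them. For Theorems~\ref{thm:random} and~\ref{thm:omit} we use good approximations as the binary digits of a
vector of coefficients, and we compare two estimates for the entropy of this vector. The use of binary digits
goes back to Lov\'asz, Spencer and Vesztergombi~\cite{LSV}, whose inequality between linear and hereditary
discrepancy gives \emph{some} $A\subseteq[N]$ with $\m(A;0)\gg1/\#\SS_N$, with no control on $A$.
Theorem~\ref{thm:full} rests on Gallagher's larger sieve~\cite{Gal}, applied to the best approximations for
nearby values of $N$. The upper bound in Theorem~\ref{thm:random} and the proof of Theorem~\ref{thm:runs} use
the method of removing prime powers from denominators developed by Croot~\cite{Croot} and Martin~\cite{Martin},
together with a theorem of Liu and Sawhney~\cite{LS}. We claim no novelty for that method.

\subsection*{Notation}
The symbols $O$, $o$, $\ll$ and $\gg$ are used in the standard way, and ``almost all $N$'' means all $N$ outside
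a set of density zero. The letter $p$ denotes a prime, and $\Z_{(p)}$ is the ring of rationals with denominator
prime to $p$. We put $L_x:=\lcm\{n:n\le x\}$. By the Prime Number Theorem, each of $\log L_x$,
$\sum_{p\le x}\log p$ and $\pi(x)\log x$ equals $x+O(x/\log x)$. For a finite set $A\subseteq\N$ we write
\[
R(A):=\sum_{n\in A}\frac1n,\qquad \EE(A):=\{R(B):B\subseteq A\},\qquad \EE_N:=\EE([N]),
\]
so that $\SS(A)=2\EE(A)-R(A)$. Finally, $\|x\|$ is the distance from $x$ to $\Z$, and $\HH[Z]$ is the Shannon
entropy of a random variable $Z$, computed with natural logarithms.

\section{An entropy inequality}\label{sec:entropy}
For $\delta\in\Z^N$ put $\sigma(\delta):=\sum_{n\le N}\delta_n/n$. For a prime $\sqrt N<p\le N$, let
$t=\lfloor N/p\rfloor$ and define the integer
\[
a_p(\delta):=\sum_{m=1}^{t}\frac{L_t}{m}\,\delta_{pm}.
\]
The coefficients of this linear form add up to $L_tH_t=e^{O(t)}$. Let $n_p$ be the unique integer of the form
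$2^jp$ in $(N/2,N]$.

\begin{lem}\label{lem:local}
The number $u_p:=L_N/(pL_t)$ is an integer prime to $p$, and for all $\delta\in\Z^N$ we have
\[
L_N\sigma(\delta)\equiv u_p\,a_p(\delta)\pmod p,\qquad a_p(\delta)\equiv\delta_{n_p}\pmod 2.
\]
\end{lem}
\begin{proof}
Since $p^2>N$, we have $t<p$, and $p$ divides $L_N$ exactly once. This proves the claim on $u_p$. The terms
$\delta_nL_N/n$ with $p\nmid n$ are multiples of $p$, and the others add up to $u_pa_p(\delta)$. Finally,
$L_t/m$ is odd exactly when $m$ is the largest power of $2$ not exceeding $t$, that is, when $pm=n_p$.
\end{proof}

In the rest of this section $N$ is large and $\cP$ is the set of primes in $(N/\log N,N]$. Thus
\begin{equation}\label{equ:P}
\#\cP=\frac{N}{\log N}+O\Big(\frac{N}{(\log N)^2}\Big),\qquad
\sum_{p\in\cP}\frac1p\ll\frac{\log\log N}{\log N},
\end{equation}
and the integers $n_p$ with $p\in\cP$ are distinct. We write
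\[
\mathbf a(\delta):=(a_p(\delta))_{p\in\cP},\qquad \overline\delta:=(\delta_{n_p}\bmod2)_{p\in\cP}.
\]
The next result says that vectors with small entries and well distributed parities cannot have all their sums
in a very short interval.

\begin{pro}\label{pro:entropy}
Let $1\le k\le N$, and let $\delta$ be a random vector taking finitely many values in $\Z^N$. Suppose that
\begin{enumerate}
\item each coordinate of $\delta$ has variance at most $k$;
\item $\HH[\overline\delta]\ge(1-1/\log N)\,\#\cP\log2$;
\item all the values of $\sigma(\delta)$ lie in an interval of length $\eta$.
\end{enumerate}
Then, for an absolute constant $C_0$,
\[
\eta\ge\exp\Big(-\frac{N}{\log N}\Big(\frac12\log k+C_0\log\log N\Big)\Big).
\]
\end{pro}
\begin{proof}
Let $\delta^{(0)},\delta^{(1)},\dots$ be independent copies of $\delta$, and put
$\Delta_j:=\sum_{0\le i<j}2^i\delta^{(i)}$. Choose $J$ with $N\le2^J<2N$. We estimate the entropy of
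$\mathbf a(\Delta_J)$ from both sides.

For $j\ge1$ we have $\Delta_j=\delta^{(0)}+2\Delta'$, where $\Delta'$ is independent of $\delta^{(0)}$ and is
distributed as $\Delta_{j-1}$. By Lemma~\ref{lem:local}, the reduction of $\mathbf a(\Delta_j)$ modulo $2$ is
$\overline{\delta^{(0)}}$. The chain rule, and the fact that conditioning does not increase entropy, give
\begin{align*}
\HH[\mathbf a(\Delta_j)]
&=\HH[\overline\delta]+\HH\big[\mathbf a(\Delta_j)\,\big|\,\overline{\delta^{(0)}}\big]\\
&\ge\HH[\overline\delta]+\HH\big[\mathbf a(\Delta_j)\,\big|\,\delta^{(0)}\big]
=\HH[\overline\delta]+\HH[\mathbf a(\Delta_{j-1})].
\end{align*}
Hence, by the second hypothesis and~\eqref{equ:P},
\begin{equation}\label{equ:Hlower}
\HH[\mathbf a(\Delta_J)]\ge J\,\HH[\overline\delta]\ge N-O(N/\log N).
\end{equation}

Now put $h:=L_N\sigma(\Delta_J)$ and $b_p:=\lfloor a_p(\Delta_J)/p\rfloor$. By Lemma~\ref{lem:local}, the
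integer $h$ determines $a_p(\Delta_J)$ modulo $p$ for each $p\in\cP$. So $h$ and the $b_p$ together determine
$\mathbf a(\Delta_J)$. Since $h$ lies in a fixed interval of length $2N\eta L_N$, subadditivity yields
\begin{equation}\label{equ:Hupper}
\HH[\mathbf a(\Delta_J)]\le\log(1+2N\eta L_N)+\sum_{p\in\cP}\HH[b_p].
\end{equation}
Each coordinate of $\Delta_J$ has standard deviation at most $2N\sqrt k$. By the triangle inequality, the
standard deviation of $b_p$ is then at most
\[
1+\frac{2N\sqrt k}{p}\,L_tH_t\le\sqrt k\,e^{O(N/p)},\qquad t=\lfloor N/p\rfloor.
\]
An integer-valued random variable of variance $V$ has entropy at most $\frac12\log(2\pi e(V+\frac1{12}))$. To
see this, add an independent variable uniform on $[0,1]$, and recall that the Gaussian maximizes differential
entropy for a given variance. Therefore $\HH[b_p]\le\frac12\log k+O(N/p)$. Combining this
with~\eqref{equ:P}, \eqref{equ:Hlower} and~\eqref{equ:Hupper}, we get
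\[
\log(1+2N\eta L_N)\ge N-\frac{N\log k}{2\log N}-O\Big(\frac{N\log\log N}{\log N}\Big).
\]
The right-hand side exceeds $N/3$. So $2N\eta L_N\ge1$, and the left-hand side is at most $\log(4N\eta L_N)$.
The claim follows from $\log L_N=N+O(N/\log N)$.
\end{proof}

Given $\tau$, we fix for each $A\subseteq[N]$ a vector $\delta(A)\in\{-1,0,1\}^N$ with support $A$ such that
$|\sigma(\delta(A))-\tau|=\m(A;\tau)$.

\begin{proof}[Proof of Theorem~\ref{thm:omit}]
Let $\mu$ be the maximum of $\m([N]\setminus B;\tau)$ over the sets $B$ allowed in the statement. Put
$k:=\lceil N/d\rceil$, so that $k\le\min\{N,2N/d\}$. Split $\{n_p:p\in\cP\}$ into $k$ classes, possibly empty,
with at most $d$ elements each. Let $B_i$ be a uniformly random subset of the $i$th class, chosen independently
for each $i$, and put
\[
\delta:=\sum_{i=1}^k\delta([N]\setminus B_i).
\]
Each coordinate of $\delta$ is a sum of $k$ independent variables bounded by $1$, so it has variance at most
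$k$. The coordinate $\delta_{n_p}$ has the parity of $k-1$ if $n_p\in\bigcup_iB_i$, and that of $k$ otherwise.
Hence $\overline\delta$ is uniformly distributed. Finally, $|\sigma(\delta)-k\tau|\le k\mu$.
Proposition~\ref{pro:entropy} with $\eta=2k\mu$ proves the theorem with $C=C_0+1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:random}]
Put $C:=C_0+\alpha+2$ and
\[
\mu:=\exp(-CN\log\log N/\log N),
\]
and let $E$ be the event $\m(A\cap[N];\tau)\le\mu$. By the Borel--Cantelli lemma, it suffices to show that
$\PP[E]<N^{-2}$ for all large $N$. Suppose that $\PP[E]\ge N^{-2}$.

Let $k:=\lceil(\log N)^{\alpha+1}\rceil$, take independent copies $A_1,\dots,A_k$ of $A\cap[N]$, and put
$\delta:=\sum_i\delta(A_i)$. Then $\delta_{n_p}$ has the parity of $\#\{i:n_p\in A_i\}$. So the coordinates of
$\overline\delta$ are independent, and each takes either value with probability at most
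\[
\tfrac12\big(1+(1-2\eps_{n_p})^k\big)\le\tfrac12(1+N^{-2}).
\]
Thus every value of $\overline\delta$ has probability at most $2^{1-\#\cP}$.

We now condition on the event that $E$ holds for all of $A_1,\dots,A_k$. The sets $A_i$ remain independent, so
the coordinates of $\delta$ have variance at most $k$. No probability grows by a factor larger than $N^{2k}$,
so that
\[
\HH[\overline\delta]\ge(\#\cP-1)\log2-2k\log N\ge(1-1/\log N)\,\#\cP\log2 .
\]
Moreover $|\sigma(\delta)-k\tau|\le k\mu$. Proposition~\ref{pro:entropy} gives
\[
2k\mu\ge\exp\big(-(C_0+\alpha+1)N\log\log N/\log N\big),
\]
which is false for large $N$.
\end{proof}

\section{The lower bounds for $\m_N(\tau)$}
In this section we prove Theorems~\ref{thm:full} and~\ref{thm:vojta}. Call a number $c>0$ \emph{admissible} if
there are $\lambda\in(0,1)$ and $K\in\N$ such that, for all large $N$, every interval of length $e^{-cN}$
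contains fewer than $K$ elements of $\bigcup_{\lambda N\le n\le N}\SS_n$.

\begin{lem}\label{lem:admissible}
If $c'$ is admissible, then the conclusion of Theorem~\ref{thm:full} holds for every $c>c'$.
\end{lem}
\begin{proof}
Take $\lambda$ and $K$ corresponding to $c'$. Increasing $\lambda$, we may assume that $c\lambda>c'$. Let $N$ be
large. For each $n\in[\lambda N,N]$ with $\m_n(\tau)\le e^{-cn}$, pick $r_n\in\SS_n$ nearest to $\tau$. These
numbers lie in an interval of length $2e^{-c\lambda N}\le e^{-c'N}$, so they take fewer than $K$ values.

Let $P(n)$ be the largest prime not exceeding $n$. Since $2P(n)>n$, it is also the largest prime factor of the
denominator of $r_n$. Hence $P(n)$ takes fewer than $K$ values on the exceptional $n\in[\lambda N,N]$, and fewer
than $K$ of these $n$ are prime. Baker, Harman and Pintz~\cite{BHP} proved that $[x-x^{0.525},x]$ contains a
prime for all large $x$. So each value of $P(n)$ is taken $O(N^{0.525})$ times. We conclude by summing over
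$N=N_0,N_1,\dots$, where $N_0=\lfloor X\rfloor$ and $N_{i+1}=\lfloor\lambda N_i\rfloor$.
\end{proof}

\subsection{An application of the larger sieve}
Theorem~\ref{thm:full} follows from Lemma~\ref{lem:admissible} and the next proposition.

\begin{pro}
Every $c>\kappa$ is admissible.
\end{pro}
\begin{proof}
By the definition of $\kappa$, we can choose first $T$, and then $K\ge2$ and $\lambda\in(\frac T{T+1},1)$, so
that
\begin{equation}\label{equ:choice}
S:=\sum_{t=1}^{T}\Big(\frac1{\#\SS_t}-\frac1{K-1}\Big)\Big(\frac\lambda t-\frac1{t+1}\Big)>1-c.
\end{equation}
Suppose that an interval of length $e^{-cN}$ contains distinct numbers $r_1,\dots,r_K$, where
$r_i\in\SS_{N_i}$ and $\lambda N\le N_i\le N$. Write $r_i=\sigma(\delta^{(i)})$, where the first $N_i$
coordinates of $\delta^{(i)}\in\Z^N$ are $\pm1$ and the others vanish. The positive integer
\[
D:=\prod_{i\ne j}L_N|r_i-r_j|
\]
satisfies $\log D\le K(K-1)(1-c+o(1))N$.

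Let $t\le T$ and $N/(t+1)<p\le\lambda N/t$. Then $\lfloor N/p\rfloor=t$, and $pt\le N_i$ for every $i$. Hence
all the integers $a_p(\delta^{(i)})$ belong to $L_t\SS_t$. By the Cauchy--Schwarz inequality, the number of
ordered pairs $i\ne j$ with $a_p(\delta^{(i)})=a_p(\delta^{(j)})$ is at least
\[
\frac{K^2}{\#\SS_t}-K\ge K(K-1)\Big(\frac1{\#\SS_t}-\frac1{K-1}\Big).
\]
By Lemma~\ref{lem:local}, each such pair contributes a factor $p$ to $D$. Summing over $p$ and $t$, we find
$\log D\ge K(K-1)(S+o(1))N$. For large $N$ this contradicts~\eqref{equ:choice}.
\end{proof}

\subsection{An application of Vojta's conjecture}\label{sec:vojta}
We represent the points of $\mathbf P^k(\Q)$ by vectors of coprime integers, and we write $|\mathbf x|$ for the
maximum norm. The only unproved statement needed for Theorem~\ref{thm:vojta} is the following.

\begin{hypV}
Let $k\ge2$, let $Y\subseteq\mathbf P^k(\Q)$ be finite, and let $\gamma>(k+1)/(k-1)$. Then there are a
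nonconstant form $\Phi$ and a constant $C_1$ such that
\[
\sum_{\mathbf y\in Y}\log\gcd\{x_iy_j-x_jy_i:0\le i<j\le k\}\le\gamma\log|\mathbf x|+C_1
\]
for all $\mathbf x\in\mathbf P^k(\Q)$ with $\Phi(\mathbf x)\ne0$.
\end{hypV}

This follows from Vojta's conjecture~\cite[Conjecture~3.4.3]{Vojta} for the blow-up of $\mathbf P^k$ along $Y$,
as explained by Silverman~\cite{Sil}. Indeed, the canonical class of the blow-up is $k-1$ times the exceptional
divisor minus $k+1$ times the hyperplane class, and the left-hand side is at most the height with respect to
the exceptional divisor, up to $O(1)$.

\begin{pro}\label{pro:vojta}
Assume Hypothesis~V, and let $0<c<1$. Then there is $K$ such that, for all large $N$, every interval of length
$e^{-cN}$ contains fewer than $K$ numbers $\sigma(\delta)$ with $\delta\in\{-1,0,1\}^N$.
\end{pro}
\begin{proof}
Choose integers $T,k\ge2$ and $\gamma>(k+1)/(k-1)$ with $\gamma(1-c)<1-1/T$. Put $W:=2L_TH_T$, and apply
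Hypothesis~V to $Y:=\{\mathbf y:|\mathbf y|\le W\}$. Let $K:=1+\deg\Phi$.

Suppose that $r_1,\dots,r_K$ are distinct numbers of the given form in an interval of length $e^{-cN}$. Since
$K>\deg\Phi$, there is a vector $\mathbf h$ with $\Phi(\mathbf h)\ne0$ all of whose coordinates are among the
$K$ integers $L_N(r_i-r_1)$. Write $\mathbf h=g\mathbf x$, where $g\in\N$ and $\mathbf x$ has coprime
coordinates.

Let $N/T<p\le N$. By Lemma~\ref{lem:local}, we have $\mathbf h\equiv u_p\mathbf v\pmod p$ for an integer vector
$\mathbf v$ with $|\mathbf v|\le W$. If $p\nmid g$, then $\mathbf v\neq0$, and $\mathbf x$ is proportional modulo
$p$ to a point $\mathbf y\in Y$. In this case $p$ divides all the minors $x_iy_j-x_jy_i$. Consequently
\[
\sum_{N/T<p\le N}\log p\le\log g+\gamma\log|\mathbf x|+C_1\le\gamma\log|\mathbf h|+C_1\le\gamma(1-c+o(1))N,
\]
which is false for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vojta}]
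By Proposition~\ref{pro:vojta} every $c\in(0,1)$ is admissible, and Lemma~\ref{lem:admissible} gives the first
assertion. Let $\mathfrak d_N$ be the minimum in the second assertion, and suppose that
$\mathfrak d_N=e^{-(c+o(1))N}$ with $c>0$. Necessarily $c\le1$. The number of distinct values of $\mathfrak d_n$
with $N/2\le n\le N$ then tends to infinity. So does the number of elements of $\EE_N$ within $e^{-cN/3}$ of
$1$. This contradicts Proposition~\ref{pro:vojta} applied with $c/4$.
\end{proof}

\section{The local structure of $\SS_N$}
Here we prove the upper bound in Theorem~\ref{thm:random}, and then Theorem~\ref{thm:runs}. Both depend on the
presence of long arithmetic progressions among the Egyptian fractions.

\subsection{Progressions of Egyptian fractions}
The first lemma is a variant of~\cite[Lemma~1]{Croot}. We include the proof.

\begin{lem}\label{lem:croot}
There is an absolute constant $M_0$ with the following property. Let $M\ge\max\{M_0,(\log p)^4\}$, and let $\cM$
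be a set of at least $M/(5\log M)$ primes in $(M,2M]$, all different from $p$. Then $\EE(\cM)$ meets every
residue class of $\Z_{(p)}$ modulo $p$.
\end{lem}
\begin{proof}
Write $\overline m$ for the inverse of $m$ modulo $p$. By orthogonality of characters, the proportion of subsets
of $\cM$ giving a prescribed class is at least
\[
\frac1p\Big(1-\sum_{h=1}^{p-1}\prod_{m\in\cM}\Big|\cos\frac{\pi h\overline m}{p}\Big|\Big).
\]
It suffices to show that each product is at most $1/p$. Fix $h$ and put $\beta:=1/(50\log(Mp))$. Note that
$\log(Mp)\le2M^{1/4}$. If $\|h\overline m/p\|<\beta$, then $m$ divides an integer congruent to $h$ modulo $p$
and smaller than $2\beta Mp$ in absolute value. There are at most $4\beta M+1$ such integers. Each is nonzero and
has at most $\log(Mp)/\log M$ prime factors larger than $M$. So this happens for at most $M/(10\log M)$ elements
of $\cM$. Using $|\cos\pi x|\le e^{-\|x\|^2}$ for the others, we bound the product by
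\[
\exp\Big(-\frac{\beta^2M}{10\log M}\Big)\le\exp(-M^{1/3})\le\frac1p .\qedhere
\]
\end{proof}

For a prime power $q$ put $M_q:=(\log q)^4$. We call a set $A\subseteq\N$ \emph{rich} if there is an integer $z$
such that
\begin{enumerate}
\item the set $\{n:L_zn\in A\}$ has positive lower density;
\item for each prime power $q>z$ we have $M_0\le M_q<q/2$, and there is a set $\cM_q$ of at least
$M_q/(5\log M_q)$ primes in $(M_q,2M_q]$, none dividing $q$, with $q\cM_q\subseteq A$.
\end{enumerate}
The set $\N$ is rich, and so is every superset of a rich set. A uniformly random subset of $\N$ is almost surely
rich. Indeed, the first condition holds for all $z$ by the strong law of large numbers, and the second fails for
a given $q$ with probability $O(q^{-2})$ by Hoeffding's inequality.

From now on we put
\[
y=y(N):=\frac{N}{2(\log N)^4},\qquad T=T(N):=\lfloor\log N(\log\log N)^5\rfloor,
\]
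and $A^*:=\{n\in A\cap[N]:n\mid L_y\}$. An integer not dividing $L_y$ is a multiple of a prime power $q>y$.
Hence
\begin{equation}\label{equ:nonsmooth}
\sum_{n\le N,\ n\nmid L_y}\frac1n\le\sum_{y<q\le N}\frac{1+\log(N/y)}{q}\ll\frac{(\log\log N)^2}{\log N}=o(1).
\end{equation}
In particular, $R(A^*)\gg_A\log N$ when $A$ is rich.

\begin{pro}\label{pro:progression}
Let $A$ be rich. There is $w=o(\log\log N)$ such that, for all large $N$, the set $\EE(A^*)$ contains every
multiple of $1/L_y$ in $[w,R(A^*)-w]$.
\end{pro}
\begin{proof}
The sets $q\cM_q$ with $z<q\le y$ are contained in $A^*$. They are disjoint, because $q$ is the largest prime
power dividing any element of $q\cM_q$. Let $B$ be their union, and put
\[
w:=R(B)\ll\sum_{z<q\le y}\frac1{q\log M_q}=o(\log\log N).
\]
Let $q\in(z,y]$ be a power of $p$, and let $u\in L_q^{-1}\Z$. The integer $L_q/q$ is prime to $p$. So
Lemma~\ref{lem:croot} provides $e\in\EE(q\cM_q)$ such that the integer $L_q(u-e)$ is divisible by $p$. This means
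that $u-e\in L_{q-1}^{-1}\Z$. Treating the prime powers in decreasing order, we obtain
\begin{equation}\label{equ:descent}
L_y^{-1}\Z\subseteq\EE(B)+L_z^{-1}\Z .
\end{equation}

Liu and Sawhney~\cite[Theorem~1.1]{LS} proved that, for large $N$, every $F\subseteq[N]$ with
$R(F)\ge(\log N)^{9/10}$ satisfies $1\in\EE(F)$. By richness and~\eqref{equ:nonsmooth}, the set
$\{n:L_zn\in A^*\setminus B\}$ has reciprocal sum $\gg_A\log N$. It therefore contains $\gg_A\log N$ disjoint
subsets with reciprocal sum $1$. Multiplying their union by $L_z$, we get a set $G\subseteq A^*\setminus B$ with
$R(G)\ge w+1$ such that $\EE(G)$ contains all the multiples of $1/L_z$ in $[0,R(G)]$. By~\eqref{equ:descent},
the set $\EE(B\cup G)$ contains all the multiples of $1/L_y$ in $[w,R(G)]$.

We now adjoin the remaining elements $n$ of $A^*$ one at a time. The interval already covered has length at
least $1$, and $1/n$ is a multiple of $1/L_y$. So each step moves the right endpoint by $1/n$. At the end this
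endpoint is $R(A^*)-R(B)$.
\end{proof}

\begin{corol}\label{cor:residues}
Let $A$ be rich and let $N$ be large. For every prime $T<p\le N$, the set $\EE(A\cap[T])$ meets every residue
class of $\Z_{(p)}$ modulo $p$.
\end{corol}
\begin{proof}
We have $y(T)\ge2\log N$, so $L_{y(T)}\ge N$. By Proposition~\ref{pro:progression} with $T$ in place of $N$, the
set contains $N$ consecutive multiples of $1/L_{y(T)}$. It remains to note that $p\nmid L_{y(T)}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:random}]
Since $\eps_n\le1/2$, we may assume that $A$ contains a uniformly random set $A_0\subseteq\N$. Both sets are
almost surely rich. Call a prime $p\in(N/(2T),N/T]$ \emph{good} if $\EE(A_p)$ meets every class modulo $p$,
where $A_p:=\{m\le T:pm\in A_0\}$. The sets $A_p$ are independent and are distributed as $A_0\cap[T]$. By
Corollary~\ref{cor:residues}, each $p$ is good with probability $1-o(1)$, uniformly in $p$. By Hoeffding's
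inequality and the Borel--Cantelli lemma, almost surely at least half of these primes are good for all large
$N$. The product $Q$ of the good primes then satisfies $\log Q\ge N/(5T)$.

Choose $u\in Q^{-1}\Z$ with $|2u-R(A\cap[N])-\tau|\le1/Q$. For each good $p$ choose $e_p\in\EE(A_p)$ with
$e_p\equiv pu\pmod p$, and put $u':=u-\sum_{p\mid Q}e_p/p$. No good prime divides the denominator of $u'$, so
$u'\in L_T^{-1}\Z\subseteq L_y^{-1}\Z$. The sets $pA_p$ are disjoint subsets of $A\cap[N]$, and they do not meet
$A^*$ because $p>y$. By~\eqref{equ:nonsmooth} we have $u'=\frac12R(A^*)+O_\tau(1)$, so
Proposition~\ref{pro:progression} gives $u'\in\EE(A^*)$. Hence $u\in\EE(A\cap[N])$, and
$\m(A\cap[N];\tau)\le1/Q$.
\end{proof}

\subsection{Repeated values}
In this subsection $A=\N$, so that $R(A^*)=H_N-o(1)$. We first show that, away from its extremes, $\SS_N$ is
described by local conditions.

\begin{pro}\label{pro:localglobal}
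Let $N$ be large, and let $r\in\Q$ satisfy $|r|\le H_N-\log\log N$. Then $r\in\SS_N$ if and only if
$r\in\SS_N+2\Z_{(p)}$ for every prime $p$.
\end{pro}
\begin{proof}
The condition is clearly necessary. Conversely, suppose that it holds, and put $u:=(r+H_N)/2$. For each $p$
there is $F_p\subseteq[N]$ with $u-R(F_p)\in\Z_{(p)}$. Let $B_p$ be the set of $n\le N$ divisible by a power of
$p$ larger than $y$. Since $y>\sqrt N$, the sets $B_p$ partition $[N]\setminus A^*$. Put
\[
u':=u-\sum_pR(F_p\cap B_p).
\]
We have $L_y/n\in\Z_{(p)}$ for all $n\in[N]\setminus B_p$. Hence $L_yu'\in\Z_{(p)}$ for every $p$, that is,
$u'\in L_y^{-1}\Z$. By~\eqref{equ:nonsmooth} and the hypothesis on $|r|$, the number $u'$ lies in the interval of
Proposition~\ref{pro:progression}. Thus $u'\in\EE(A^*)$ and $u\in\EE_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:runs}]
Call $N$ \emph{regular} if it has no prime factor $p\ge N/T(N)$ and no divisor $p^j>\sqrt N$ with $j\ge2$. The
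number of $N\le X$ that are not regular is at most
\[
\sum_{m\le T(X)}\pi(X/m)+\sum_{p,\ j\ge2}\min\{p^j,X/p^j\}+O(1)=(1+o(1))\frac{X\log\log X}{\log X},
\]
the second sum being $O(X^{3/4})$.

Let $N$ be large and regular. We claim that, for each prime $p$, the set $\EE_{N-1}+\Z_{(p)}$ is a union of
cosets of a group containing $1/(2N)$. Let $p^j$ be the exact power of $p$ dividing $2N$, and let $y$ and $A^*$
refer to $N-1$.

If $p^j\le y$, we use the group $L_y^{-1}\Z_{(p)}$. It equals $\EE(A^*)+\Z_{(p)}$ by
Proposition~\ref{pro:progression}, and $\EE_{N-1}=\EE(A^*)+\EE([N-1]\setminus A^*)$. If $p^j>y$, regularity
forces $j=1$ and $T<p<N/T$. Then $F:=\{p,2p,\dots,Tp\}$ is contained in $[N-1]$, and we use in the same way the
group $p^{-1}\Z_{(p)}$, which equals $\EE(F)+\Z_{(p)}$ by Corollary~\ref{cor:residues}. This proves the claim.

It follows that $\SS_{N-1}+2\Z_{(p)}$ is invariant under translation by $\pm1/N$, so it coincides with
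$\SS_N+2\Z_{(p)}$. Proposition~\ref{pro:localglobal} now gives $\SS_N\cap I=\SS_{N-1}\cap I$. This proves the
upper bound in the theorem.

For the lower bound, let $N=pt$ be large, with $t\le\frac12\log N$, and let $y$ and $A^*$ refer to $N$. Then
$p>y$ and $p>2L_tH_t$. Give the sign $+1$ to every $n\in[N]\setminus A^*$. By
Proposition~\ref{pro:progression}, we can choose the remaining signs so that the resulting vector $\delta$ has
$\sigma(\delta)\in I$. We have $a_p(\delta)=L_tH_t$. On the other hand, each element of $\SS_{N-1}$ has the form
$\sigma(\delta')$ with $\delta'\in\{-1,0,1\}^N$ and $\delta'_N=0$, so that $|a_p(\delta')|<L_tH_t$. Thus
$a_p(\delta)\not\equiv a_p(\delta')\pmod p$, and Lemma~\ref{lem:local} shows that
$\sigma(\delta)\notin\SS_{N-1}$. The number of such $N\le X$ is at least
\[
\sum_{t\le\frac13\log X}\big(\pi(X/t)-X^{3/4}\big)=(1+o(1))\frac{X\log\log X}{\log X}.
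\]

The last assertion follows by taking $I=[\tau-1,\tau+1]$, which meets $\SS_N$ for all large $N$.
\end{proof}

\section*{Appendix}
The first values of $\#\SS_t$ can be found by hand. The subsums of $1,\frac12,\frac13$ are distinct, and those
of $1,\frac12,\frac13,\frac16$ are the $13$ multiples of $\frac16$ in $[0,2]$. For
$n\in\{4,5,7,8,9,10,11\}$, the presence of $1/n$ in an element of $\EE_{11}$ is determined by its classes
modulo $\frac12\Z_{(2)}$, $\frac13\Z_{(3)}$, $\Z_{(5)}$, $\Z_{(7)}$ and $\Z_{(11)}$. This gives the following
table.

\begin{center}
\begin{tabular}{r|rrrrrrrrrrr}
$t$       &1&2&3& 4& 5& 6&  7&  8&  9& 10&  11\\ \hline
$\#\SS_t$ &2&4&8&16&32&52&104&208&416&832&1664
\end{tabular}
\end{center}

These values contribute $0.306988\ldots$ to the series defining $\kappa$, and the remaining terms contribute at
most $1/(12\cdot1664)$. Hence
\[
0.69296<\kappa<0.69302<\log2=0.69314\ldots
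\]

\end{document}
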